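\documentclass[11pt,oneside]{amsart}
\usepackage[text={5.58in,8.5in},centering,letterpaper]{geometry}
\usepackage{amsmath,amssymb,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\AQ}{\mathcal{A}_{\mathbb{Q}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{Quadratic growth and nonadditivity of ribbon numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ribbon number $r(K)$ counts the singularities of a simplest ribbon disk for a knot $K$. We construct hyperbolic ribbon knots $K_n$ with $O(n)$ crossings and $r(K_n)\geq n^2$. These knots satisfy $r(K_n\#\overline{K_n})=O(n)$. This disproves the conjecture of Friedl, Misev, and Zupan that ribbon number is additive, and it shows that the ribbon number of a connected sum can be an arbitrarily small fraction of the ribbon number of each summand. The proof combines a new lower bound, read from the Alexander module of a ribbon disk, with a signature argument that determines this module for every ribbon disk bounded by $K_n$.
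\end{abstract}

\maketitle

\section{Introduction}

A knot $K\subset S^3$ is \emph{ribbon} if it bounds an immersed disk whose only singularities are ribbon intersections. Its \emph{ribbon number} $r(K)$ is the fewest intersections that such a disk can have. Ribbon disks are usually found by inspecting a diagram, and they tend to be no more complicated than the diagram itself. Friedl, Misev, and Zupan~\cite{FMZ} proposed that ribbon number should be studied as an analogue of the crossing number $c(K)$. Every value determined in their tables is at most $c(K)/2$, and they made the following conjecture.

\begin{conjecture}[{\cite[Conjecture 8.1]{FMZ}}]\label{conj:add}
All ribbon knots $K_1$ and $K_2$ satisfy $r(K_1\#K_2)=r(K_1)+r(K_2)$.
\end{conjecture}

Every knot satisfies $r(K\#\overline K)\leq c(K)$, so the conjecture would give $r(K)\leq c(K)/2$ for all ribbon knots. In other words, a ribbon knot with a small diagram would always have a small ribbon disk. Our main theorem rules out every linear bound of this kind.

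\begin{theorem}\label{thm:main}
There is a constant $C$ such that for every $n\geq2$, there is a hyperbolic ribbon knot $K_n$ with
\[ c(K_n)\leq Cn \qquad\text{and}\qquad r(K_n)\geq n^2.\]
\end{theorem}

\begin{corollary}\label{cor:main}
Conjecture~\ref{conj:add} is false, even for hyperbolic summands. The knots $K_n$ satisfy
\[ r(K_n\#\overline{K_n})\leq C\sqrt{r(K_n)},\]
so there is no $\varepsilon>0$ such that $r(K\#K')\geq\varepsilon\min\{r(K),r(K')\}$ for all ribbon knots $K$ and $K'$.
\end{corollary}

For comparison, Lackenby proved that $c(K\#K')\geq\frac1{152}(c(K)+c(K'))$ for all knots~\cite{Lac}. Ribbon number has no such property.

The lower bound in Theorem~\ref{thm:main} comes from the Alexander module $\A(\D)$ of the exterior of a ribbon disk $\D$ in $B^4$. The bounds in~\cite{FMZ} use the order of this module. We use its structure over the integers.

\begin{theorem}\label{thm:module}
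Let $\D$ be a ribbon disk with $r$ ribbon intersections, and write
\[ \A(\D)/(t-2)\A(\D)\cong \Z[\tfrac12]^k\oplus F\]
with $F$ finite. Then $r\geq k+\log_2|F|$.
\end{theorem}

Unlike its order, the module $\A(\D)$ is not confined to a finite list by the knot in any evident way. Most of our work therefore goes into controlling \emph{all} ribbon disks for a given knot. Here is the idea. A knot $J\#\overline J$ bounds a sequence of ribbon disks, obtained from one another by rotating $J$ about the strand in which it is tied. Take $J$ to have $s$ summands, and add $s$ bands, each running between a summand and its mirror image. Rotating $J$ a total of $m$ times then drags every band around $m$ times, at a cost of about $ms$ ribbon intersections. We use satellite operations to force every ribbon disk to behave homologically like the one that has been rotated $m$ times. One curve, twisted $m$ times, prescribes the rotation of the first summand, and a chain of short curves makes the other summands follow it. These curves contribute only $O(m+s)$ crossings.

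\begin{remark}
Suppose that an invariant $\nu$ is a lower bound for ribbon number and satisfies $\nu(K\#\overline K)\geq\nu(K)$ for all ribbon knots. Then $\nu(K)\leq c(K)$, so $\nu(K_n)\leq C\sqrt{r(K_n)}$. This applies to the genus and to the logarithm of the determinant. It also limits the bounds that can be expected from knot Floer homology (see~\cite[Question 8.3]{FMZ}), since it applies to any bound proportional to $\log\dim\widehat{HFK}$.
\end{remark}

\begin{remark}
Ribbon numbers were studied by Mizuma~\cite{Miz} and tabulated in~\cite{FMZ,An}, and a symmetric variant appears in~\cite{Ace,Aka}. Additivity is known when the summands have ribbon number equal to their genus~\cite[Section 8]{FMZ}; see also~\cite{Sar}. We know of no earlier counterexample and no earlier lower bound that is superlinear in crossing number. Two results in a similar spirit are the nonadditivity of unknotting number, due to Brittenham and Hermiller~\cite{BH}, and the quadratic lower bound of Hass and Nowik for Reidemeister moves~\cite{HN}.
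\end{remark}

\begin{remark}
Several of our ingredients are borrowed. The rotated disks come from Zeeman's twist-spinning~\cite{Zee} and are discussed by Meier and Zupan~\cite{MZ}. Kernels on Alexander modules are used to distinguish slice disks in~\cite{MP,MM}. Restricting these kernels by infection and von Neumann signatures is a method of Cochran, Orr, and Teichner~\cite{COT,COT2}, developed further in~\cite{CHL}. Canceling pairs of infections appear in work of Cochran and Davis~\cite{CD}. Silver and Whitten~\cite{SW} showed that every knot is ribbon concordant to a hyperbolic knot with the same Alexander module. We need a version that controls crossing number, which we derive from work of Myers~\cite{Mye}.
\end{remark}

\subsection{Organization}
Section~\ref{sec:prelim} collects background on ribbon concordance, infection, and signatures. Theorem~\ref{thm:module} is proved in Section~\ref{sec:module}. In Section~\ref{sec:build} we construct a two-parameter family of ribbon knots, and in Section~\ref{sec:force} we determine the Alexander modules of their ribbon disks. In Section~\ref{sec:hyp} we make the examples hyperbolic and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Section~\ref{sec:q} lists some open problems.

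\section{Preliminaries}\label{sec:prelim}

All manifolds and maps are smooth. Knots are oriented, and $\overline K$ is the mirror image of $K$ with its orientation reversed. An immersed ribbon disk can be pushed into $B^4$ to give a slice disk without local maxima, and we use the same letter for both. We write $X_K$, $X_\D$, and $X_\CC$ for the exteriors of a knot, a slice disk, and a concordance.

Each of these exteriors has first homology $\Z$, generated by a meridian $\mu$. If $\pi$ is its fundamental group, its \emph{Alexander module} is $\pi'/\pi''$. This is a module over $\Lambda=\Z[t^{\pm1}]$, where $t$ acts by $g\mapsto\mu g\mu^{-1}$. We denote these modules by $\A(K)$, $\A(\D)$, and $\A(\CC)$, and we set $\AQ=\A\otimes\Q$. Dimensions are taken over $\Q$. The following standard fact holds because the kernel in question is its own annihilator under the nonsingular Blanchfield form.

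\begin{lemma}[{\cite[Theorem 4.4]{COT}}]\label{lem:half}
If $\D$ is a slice disk for $K$, then the image of $\AQ(K)\to\AQ(\D)$ has dimension $\frac12\dim\AQ(K)$.
\end{lemma}

Let $O_1,\dots,O_s$ be an unlink that is split from a knot $L$. Joining each $O_j$ to $L$ by a band gives a knot $K$, called a \emph{fusion} of $L$, and a concordance $\CC$ from $L$ to $K$. We have
\begin{equation}\label{eq:fusion}
\pi_1(X_\CC)=\bigl(\pi_1(X_L)*\langle y_1,\dots,y_s\rangle\bigr)\big/\bigl(y_j=w_j\mu w_j^{-1}\bigr),
\end{equation}
where $y_j$ is a meridian of $O_j$ and $w_j$ records the homotopy class of the core of the $j$th band. A composition of such concordances is a \emph{ribbon concordance} from $L$ to $K$. If $L$ is ribbon, then so is $K$. The map $\pi_1(X_K)\to\pi_1(X_\CC)$ is surjective, and so is $\pi_1(X_K)\to\pi_1(X_\D)$ for any ribbon disk $\D$ bounded by $K$~\cite[Lemma 3.1]{Gor}.

The only upper bound we need is the following.

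\begin{lemma}[{\cite[Lemma 2.1 and Remark 2.2]{FMZ}}]\label{lem:upper}
Every knot satisfies $r(K\#\overline K)\leq c(K)$.
\end{lemma}

Next, let $\eta_1,\dots,\eta_k$ be curves in $X_R$ that bound pairwise disjoint disks in $S^3$. We call them \emph{axes}. \emph{Infection} along $\eta_i$ by a knot $J_i$ ties the strands of $R$ that pass through the $i$th disk into $J_i$, without twisting, inside a thin neighborhood of that disk. Equivalently, it replaces a tubular neighborhood of $\eta_i$ by $X_{J_i}$. Let $L$ be the result of all $k$ infections. Our axes will always have linking number zero with $R$, so each determines an element of $\A(R)$ up to multiplication by $\pm t^{\ell}$. The standard degree one map $X_L\to X_R$, which is the identity away from the disks, then induces an isomorphism $\A(L)\cong\A(R)$. We identify the two modules in this way.

\begin{lemma}\label{lem:sym}
Let $\sigma$ be the reflection of $S^3$ in a $2$-sphere $\Sigma$. Let $K$ and $\xi$ be disjoint $\sigma$-invariant knots, each meeting $\Sigma$ transversely in two points. Suppose that $\xi$ meets a ball bounded by $\Sigma$ in a trivial arc. Then infection of $K$ along $\xi$ by any knot yields a ribbon knot.
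\end{lemma}

\begin{proof}
We can identify $X_\xi$ with $A\times[-1,1]$, where $A$ is an annulus, so that $\sigma(p,h)=(p,-h)$. Perturb $K$ symmetrically so that its upper half projects to an arc in $A$ with only transverse double points. As $(p,h)$ runs over this half, the segments $\{p\}\times[-h,h]$ sweep out an immersed disk bounded by $K$. At each double point a shorter segment lies inside a longer one, which is a ribbon intersection. Thus $K$ bounds a ribbon disk in the solid torus $X_\xi$. Infection re-embeds this solid torus in $S^3$ and carries the disk along.
\end{proof}

Let $N$ be a $\Q[t^{\pm1}]$-module. A $\Lambda$-linear map $\psi\colon\A(K)\to N$ determines a homomorphism from the fundamental group of the zero-surgery on $K$ to $N\rtimes\Z$, which is a metabelian, poly-(torsion-free abelian) group. Let $\rho(K,\psi)\in\mathbb R$ be the associated von Neumann $\rho$-invariant. Let $\rho_0(J)$ be the average of the Levine--Tristram signature of $J$ over the unit circle, so that $\rho_0(\overline J)=-\rho_0(J)$. We use $\rho$ only through the following two properties.

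\begin{theorem}[{\cite[Theorem 4.2]{COT}, \cite[Lemma 2.3]{CHL}}]\label{thm:rho}\leavevmode
\begin{enumerate}
\item If $\psi$ factors through $\A(\D)$ for some slice disk $\D$ bounded by $K$, then $\rho(K,\psi)=0$.
\item If $L$ is obtained from $R$ by infection as above, then
\[ \rho(L,\psi)=\rho(R,\psi)+\sum_{i\,:\,\psi(\eta_i)\neq0}\rho_0(J_i).\]
\end{enumerate}
\end{theorem}

From now on, $J_1$, $J_2$, and $J_3$ denote the knots $3_1$, $5_2$, and $7_2$.

\begin{lemma}\label{lem:indep}
The numbers $\rho_0(J_1)$, $\rho_0(J_2)$, and $\rho_0(J_3)$ are linearly independent over $\Q$.
\end{lemma}

\begin{proof}
The Alexander polynomial of $J_n$ is $nt^2-(2n-1)t+n$. It has simple roots $e^{\pm i\theta_n}$ with $0<\theta_n<\pi$, so $\rho_0(J_n)=\pm2(1-\theta_n/\pi)$. Since $\theta_1=\pi/3$, a rational dependence would give $\omega_2^p\omega_3^q=1$ for some integers $(p,q)\neq(0,0)$, where
\[\omega_2=e^{i\theta_2}=\frac{3+\sqrt{-7}}4,\qquad \omega_3=e^{i\theta_3}=\frac{5+\sqrt{-11}}6.\]
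Then $\omega_2^p$ and $\omega_3^q$ lie in $\Q(\sqrt{-7})\cap\Q(\sqrt{-11})=\Q$ and have absolute value one, so they equal $\pm1$. Neither $\omega_2$ nor $\omega_3$ is an algebraic integer. Hence $p=q=0$, a contradiction.
\end{proof}

\section{Ribbon numbers and Alexander modules}\label{sec:module}

Let $\D$ be a ribbon disk with $r$ ribbon intersections. The preimage of each intersection contains one properly embedded arc. Neighborhoods of these arcs are $r$ bands, and removing them leaves $r+1$ disjoint embedded disks. Each band passes exactly once through one of the disks. This gives the well-known presentation of $\pi_1(X_\D)$ by a labeled oriented tree~\cite{How}. It has a meridional generator $y_0,\dots,y_r$ for each disk, and a relation
\[ y_l=y_jy_iy_j^{-1}\]
for each band, where the band joins disks $i$ and $l$ and passes through disk $j$.

Let $x_i\in\A(\D)$ be the class of $y_iy_0^{-1}$, so that $x_0=0$. Then $\A(\D)$ has generators $x_1,\dots,x_r$ and $r$ relations
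\begin{equation}\label{eq:row}
x_l-tx_i-(1-t)x_j=0.
\end{equation}
Let $Q(t)$ be the $r\times r$ matrix whose rows are these relations.

\begin{lemma}\label{lem:torsionfree}
As an abelian group, $\A(\D)$ is torsion-free.
\end{lemma}

\begin{proof}
The matrix $Q(1)$ is the incidence matrix of a tree with the column of one vertex removed, so $\det Q(1)=\pm1$. Hence $Q(t)$ is injective over $\Lambda$ and over $\Lambda/p\Lambda$ for every prime $p$. It follows that $\operatorname{Tor}^{\Z}_1(\A(\D),\Z/p)=0$ for every $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:module}]
At $t=2$, the left side of~\eqref{eq:row} is $(x_l-x_i)+(x_j-x_i)$. Thus each row of $Q(2)$ is a sum of two rows, each having at most one entry $1$, at most one entry $-1$, and all other entries zero. A square matrix made of such rows has determinant $0$ or $\pm1$. By multilinearity, every $\ell\times\ell$ minor of $Q(2)$ has absolute value at most $2^\ell$.

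Since $\Lambda/(t-2)=\Z[\frac12]$, the module $\A(\D)/(t-2)\A(\D)$ is $\operatorname{coker}Q(2)\otimes\Z[\frac12]$. Therefore $Q(2)$ has rank $r-k$, and $|F|$ divides every minor of size $r-k$. One of these minors is nonzero, so $|F|\leq2^{r-k}$.
\end{proof}

\section{Constructing the knots}\label{sec:build}

Fix integers $m\geq1$ and $s\geq2$. We will build a ribbon knot $L_{m,s}$ and a fusion $K_{m,s}$ of it. Figure~\ref{fig:scheme} shows the layout. The Alexander module of the ribbon knot $6_1$ is $\Lambda/(\delta)$, where
\[\delta=(t-2)(2t-1).\]

\begin{figure}[h!]
\centering
\begin{tikzpicture}[scale=.9,every node/.style={font=\small}]
\draw[thick,rounded corners=8pt] (-2.6,-1.5) rectangle (9,1.5);
\draw[dashed] (0,.7) rectangle (8.4,2.9);
\node at (8.1,2.6) {$Z$};
\draw[red,thick,rounded corners] (1.7,1.25)--(-1.6,1.25)--(-1.6,-1.25)--(1.7,-1.25);
\node[red] at (-1.9,0) {$\xi$};
\foreach \x in {2,4.5}{
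  \draw[blue,thick] (\x+.2,1.8) to[bend left=35] (\x+2.3,1.8);
  \draw[blue,thick] (\x+.2,-1.8) to[bend right=35] (\x+2.3,-1.8);}
\node[blue] at (3.25,2.5) {$\zeta_1$};
\node[blue] at (5.75,2.5) {$\zeta_2$};
\foreach \x/\idx in {2/1,4.5/2,7/3}{
  \draw[gray,line width=2pt] (\x,1.3)--(\x,-1.3);
  \node at (\x+.4,0) {$b_{\idx}$};
  \node[draw,fill=white,minimum size=8mm] at (\x,1.5) {$6_1$};
  \node[draw,fill=white,minimum size=8mm] at (\x,-1.5) {$\overline{6_1}$};}
\node[draw,fill=white,minimum height=7mm] at (0,1.4) {$m$};
\end{tikzpicture}
\caption{A schematic for $s=3$. Lassos and bands are drawn as single arcs. The axes $\eta_j$ and the circles $O_j$ are not shown. The box labeled $m$ contains $m$ full twists.}
\label{fig:scheme}
\end{figure}

\subsection{The underlying knot}
Use coordinates $(u,v,h)$ on $\mathbb R^3\subset S^3$, and set
\[\sigma(u,v,h)=(u,v,-h),\qquad \tau(u,v,h)=(u+1,v,h).\]
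Begin with the boundary of the rectangle $[-1,s+2]\times\{0\}\times[-2,2]$. Tie $6_1$ into its top edge, inside the ball of radius $\frac14$ about $(1,0,2)$. Use $\tau$ to copy this tangle to the balls about $(j,0,2)$ for $2\leq j\leq s$, and use $\sigma$ to copy all $s$ tangles to the bottom edge. The resulting knot $R$ is the sum of $s$ copies of $6_1\#\overline{6_1}$. Define
\[ Z=\{0\leq u\leq s+1,\ v^2+(h-2)^2\leq1\},\qquad \Omega_j=\{|u-j|<\tfrac12\},\]
and let $Z_0=Z\cap\{u=0\}$ be the left end of the cylinder $Z$.

The plane $H=\{v=\frac12\}$ misses $R$ and is invariant under $\sigma$ and $\tau$. We use it as a base point, so any path with both ends on $H$ defines an element of $\pi_1(X_R)$. Let $\mu$ be a meridian of the top edge at $u=\frac23$, joined to $H$ by a straight segment. Its translates along the top edge represent the same element.

Choose a path $\alpha_1$ in the interior of $Z\cap\Omega_1$, with ends on $H$, that represents a generator of the Alexander module of the first summand. Put $\alpha_j=\tau^{j-1}(\alpha_1)$. Let $a_j$ and $\bar a_j$ be the classes of $\alpha_j$ and $\sigma(\alpha_j)$. Then $\A(R)$ is a free $\Lambda/(\delta)$-module with basis
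\[a_1,\dots,a_s,\ \bar a_1,\dots,\bar a_s.\]
The reflection $\sigma$ reverses the orientations of both $S^3$ and $R$. It therefore preserves linking number with $R$ and acts $\Lambda$-linearly on $\A(R)$.

\subsection{Axes and bands}
Every loop in a knot exterior is homotopic to a product of conjugates of meridians. It is therefore homotopic to the boundary of a \emph{lasso}, by which we mean an embedded disk made of small meridian disks joined by thin strips that follow a tree. Make the following choices.

\begin{enumerate}
\item Choose a lasso in the interior of $Z\cap\Omega_1$ whose boundary $\eta_1$ is freely homotopic to $\alpha_1$. Let $\eta_j=\tau^{j-1}(\eta_1)$ for $j\leq s$.

\item Choose a lasso in the interior of $Z\cap\{\frac12<u<\frac52\}$ whose boundary $\zeta_1$ is freely homotopic to $\alpha_1\alpha_2$. Let $\zeta_j=\tau^{j-1}(\zeta_1)$ for $j\leq s-1$.

\item Choose a $\sigma$-invariant lasso in $\{u<\frac32\}$ as follows. Its upper half starts as a strip in $H$ at $(-\frac12,\frac12,0)$, rises to height $2$, and runs straight through $Z_0$. After that it stays in the interior of $Z$. The upper half of its boundary $\xi$ is a path representing $\alpha_1$.

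\item Choose a small round circle $O_1\subset\Omega_1$ split from $R$, with meridian $y_1$. Join it to $R$ by a band $b_1\subset\Omega_1$, compatible with orientations, whose word in~\eqref{eq:fusion} is
\[ w_1=\alpha_1\,\sigma(\alpha_1)^{-1}\,\mu\, y_1^{-1}.\]
Let $O_j=\tau^{j-1}(O_1)$ and $b_j=\tau^{j-1}(b_1)$ for $j\leq s$.
\end{enumerate}

We also use the reflected lassos, with boundaries $\sigma(\eta_j)$ and $\sigma(\zeta_j)$. Each of these objects consists of small disks and a thin neighborhood of a $1$-complex. By general position in $\mathbb R^3/\tau$, we may assume that the lassos, the bands, and the disks bounded by the $O_j$ are pairwise disjoint, except that $b_j$ meets the disk bounded by $O_j$. We make all of these choices once, independently of $m$ and $s$.

Now infect $R$ along each $\eta_j$ by $J_1$ and along each $\zeta_j$ by $J_2$, using translates of two fixed tangles. Perform the reflections of these infections in the lower half-space, so that $\sigma(\eta_j)$ and $\sigma(\zeta_j)$ are infected by the mirror images of $J_1$ and $J_2$. Finally, infect along $\xi$ by $J_3$. Call the result $L_{0,s}$. The circles $O_j$ and bands $b_j$ are untouched, and they define a fusion $K_{0,s}$ of $L_{0,s}$.

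Define $L_{m,s}$ and $K_{m,s}$ by inserting $m$ full twists into the strands of $L_{0,s}$ and $K_{0,s}$ that pass through $Z_0$. The bands miss $Z_0$, so $K_{m,s}$ is the fusion of $L_{m,s}$ along the same bands.

We can also twist before infecting. Only the top edge of $R$ and the lasso of $\xi$ meet $Z_0$, and the twisting is about that edge. Thus $L_{m,s}$ is obtained from $R$ by the same infections as before, with $\xi$ replaced by a twisted axis $\xi_m$. We choose the handedness of the twists so that the upper half of $\xi_m$ represents $\mu^m\alpha_1\mu^{-m}$. Up to units, the classes of the axes in $\A(R)=\A(L_{m,s})$ are then
\begin{equation}\label{eq:axes}
\begin{gathered}
[\eta_j]=a_j,\qquad[\sigma(\eta_j)]=\bar a_j,\qquad[\xi_m]=t^ma_1-\bar a_1,\\
[\zeta_j]=a_j+a_{j+1},\qquad[\sigma(\zeta_j)]=\bar a_j+\bar a_{j+1}.
\end{gathered}
\end{equation}

\subsection{First properties}

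\begin{lemma}\label{lem:ribbon}
The knots $L_{m,s}$ and $K_{m,s}$ are ribbon.
\end{lemma}

\begin{proof}
After all infections except the one along $\xi$, the knot is still $\sigma$-invariant, and it meets the mirror sphere in two points. The upper half of the lasso of $\xi$ shows that the upper half of $\xi$ is a trivial arc. By Lemma~\ref{lem:sym}, $L_{0,s}$ is ribbon.

The knot $L_{0,s}$ meets $\partial Z$ only in $Z_0$ and at the center of the right end of $Z$. Rotating $Z$ about its axis $m$ times therefore gives an isotopy between $L_{m,s}$ and $L_{0,s}$. So $L_{m,s}$ is ribbon, and hence so is its fusion $K_{m,s}$.
\end{proof}

The bands $b_j$ cross the side of $Z$, so this rotation does not give an isotopy between $K_{m,s}$ and $K_{0,s}$.

\begin{lemma}\label{lem:conc}
Let $\CC$ be the concordance from $L_{m,s}$ to $K_{m,s}$ given by the bands. Then $\A(\CC)$ is obtained from $\A(L_{m,s})$ by adjoining generators $x_1,\dots,x_s$ and relations
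\begin{equation}\label{eq:rung}
(2-t)x_j=(1-t)(a_j-\bar a_j),\qquad 1\leq j\leq s.
\end{equation}
\end{lemma}

\begin{proof}
The Alexander module of the free product in~\eqref{eq:fusion} is $\A(L_{m,s})\oplus\Lambda^s$, where the $j$th free generator $x_j$ is the class of $y_j\mu^{-1}$. The bands avoid the lassos, so we can compute the classes of the relators after applying the degree one map to $X_R$. There $w_j=\alpha_j\sigma(\alpha_j)^{-1}(y_j\mu^{-1})^{-1}$ lies in the commutator subgroup and has class $a_j-\bar a_j-x_j$. The relation $y_j\mu^{-1}=w_j\mu w_j^{-1}\mu^{-1}$ becomes
\[x_j=(1-t)(a_j-\bar a_j-x_j),\]
which is~\eqref{eq:rung}.
\end{proof}

\begin{lemma}\label{lem:stack}
There is a list of five tangles, independent of $m$ and $s$, such that $K_{m,s}$ is a stack of $m+s+1$ tangles from the list. The first and last lie in balls, and the others lie in copies of $S^2\times I$. Each boundary sphere meets its tangle in at least four points.
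\end{lemma}

\begin{proof}
Cut $K_{0,s}$ along the planes $u=0$ and $u=j+\frac12$ for $1\leq j\leq s-1$. After a small periodic isotopy these planes are transverse to the knot. By adding a small zigzag to the bottom edge at each plane, we may assume that each plane meets the knot at least four times. Complete the planes to disjoint spheres.

The pieces in $\{u\leq0\}$ and $\{0\leq u\leq\frac32\}$ do not depend on $s$. Up to translation, neither does the piece in $\{u\geq s-\frac12\}$. The remaining $s-2$ pieces are translates of a single tangle. To obtain $K_{m,s}$, we insert $m$ copies of one fixed pure braid at $u=0$.
\end{proof}

\section{Determining the Alexander modules of all ribbon disks}\label{sec:force}

We first show that every slice disk for $L_{m,s}$ has the same kernel on the rational Alexander module.

\begin{proposition}\label{prop:force}
Let $\D$ be any slice disk for $L_{m,s}$. In $\AQ(\D)$ we have $\bar a_j=t^ma_j$ for all $j$, and $a_1,\dots,a_s$ form a basis of a free $\Q[t^{\pm1}]/(\delta)$-submodule.
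\end{proposition}

\begin{proof}
Write $L=L_{m,s}$, and let $V$ be the image of $\AQ(L)$ in $\AQ(\D)$. Since $\dim\AQ(L)=4s$, Lemma~\ref{lem:half} gives $\dim V=2s$. Since $\delta$ annihilates $V$, we have a splitting $V=V_2\oplus V_{1/2}$ into eigenspaces of $t$.

Fix $\lambda\in\{2,\frac12\}$. Until the last paragraph of the proof, $a_j$ and $\bar a_j$ denote the components of these classes in $V_\lambda$. For a subspace $S\subset V_\lambda$, consider
\[\psi\colon\A(L)\longrightarrow\AQ(\D)/(S\oplus V_{1/\lambda}).\]
A class is killed by $\psi$ exactly when its component in $V_\lambda$ lies in $S$. By Theorem~\ref{thm:rho}(1), $\rho(L,\psi)=0$.

We claim that $\rho(R,\psi)=0$ as well. A ribbon disk for $6_1$ induces a surjection on rational Alexander modules. By Lemma~\ref{lem:half}, its kernel is one of the two eigenspaces of $t$. The knot $6_1$ is invertible, and an inversion exchanges the eigenspaces, so each of them is the kernel for some ribbon disk. The same holds for $\overline{6_1}$. Taking a boundary connected sum, we find a ribbon disk $\D_\lambda$ for $R$ such that $\AQ(\D_\lambda)$ is the quotient of $\AQ(R)$ by its $1/\lambda$-eigenspace. The map $\psi$ factors through this quotient, and Theorem~\ref{thm:rho}(1) proves the claim.

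Theorem~\ref{thm:rho}(2) and~\eqref{eq:axes} now give
\[n_1\rho_0(J_1)+n_2\rho_0(J_2)+n_3\rho_0(J_3)=0,\]
where
\begin{align*}
n_1&=\#\{j:a_j\notin S\}-\#\{j:\bar a_j\notin S\},\\
n_2&=\#\{j:a_j+a_{j+1}\notin S\}-\#\{j:\bar a_j+\bar a_{j+1}\notin S\},
\end{align*}
and $n_3$ is $0$ if $\lambda^ma_1-\bar a_1\in S$ and $1$ otherwise. By Lemma~\ref{lem:indep},
\begin{equation}\label{eq:counts}
n_1=n_2=n_3=0\qquad\text{for every subspace }S\subset V_\lambda.
\end{equation}
We apply this to four choices of $S$.

First take $S=0$. The equation $n_3=0$ gives $\bar a_1=\lambda^ma_1$.

Second, take $S$ to be the span of $a_1,\dots,a_s$. The equation $n_1=0$ shows that $S$ contains every $\bar a_j$, so $S=V_\lambda$. Thus $\dim V_\lambda\leq s$ for both values of $\lambda$. As $\dim V=2s$, equality holds, and $a_1,\dots,a_s$ is a basis of $V_\lambda$. The same argument shows that $\bar a_1,\dots,\bar a_s$ is a basis.

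Third, take $S=\Q\bar a_i$. The equation $n_1=0$ shows that $S$ contains some $a_j$. Hence there are a permutation $p$ and nonzero rational numbers $z_i$ with $\bar a_i=z_ia_{p(i)}$ for all $i$. By the first step, $p(1)=1$ and $z_1=\lambda^m$.

Fourth, take $S=\Q(\bar a_i+\bar a_{i+1})$. The equation $n_2=0$ shows that $S$ contains some $a_j+a_{j+1}$. So $z_ia_{p(i)}+z_{i+1}a_{p(i+1)}$ is a multiple of $a_j+a_{j+1}$. This forces $z_i=z_{i+1}$ and $|p(i)-p(i+1)|=1$. By induction on $i$, we have $p(i)=i$ and $z_i=\lambda^m$ for all $i$.

The relation $\bar a_j=t^ma_j$ therefore holds in both eigenspaces, and hence in $V$. It follows that $a_1,\dots,a_s$ generate $V$ over $\Q[t^{\pm1}]/(\delta)$. Since $\dim V=2s$, they generate it freely.
\end{proof}

Substituting $\bar a_j=t^ma_j$ into~\eqref{eq:rung} leads to the $\Lambda$-module
\[ E_m=\bigl\langle\, a,x\ \big|\ \delta a=0,\ \ (2-t)x=(1-t)(1-t^m)a\,\bigr\rangle.\]
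It is an extension of $\Lambda/(t-2)$ by $\Lambda/(\delta)$, so as an abelian group it is torsion-free of rank three. Setting $t=2$ gives
\begin{equation}\label{eq:quot}
E_m/(t-2)E_m\cong\Z[\tfrac12]\oplus\Z/(2^m-1).
\end{equation}

We state the next result in a form that will also apply to the hyperbolic examples.

\begin{proposition}\label{prop:lower}
Let $\CC$ be a ribbon concordance from $L_{m,s}$ to a knot $K$, and suppose that $\A(\CC)$ is as described in Lemma~\ref{lem:conc}. Then every ribbon disk $\D$ for $K$ satisfies $\A(\D)\cong E_m^{\oplus s}$. Consequently, $r(K)\geq ms$.
\end{proposition}

\begin{proof}
Let $E$ be the quotient of $\A(\CC)$ by the relations $\bar a_j=t^ma_j$, so that $E\cong E_m^{\oplus s}$ and $E$ has rank $3s$.

We first bound the rank of $\A(\D)$. By Lemma~\ref{lem:ribbon}, $L_{m,s}$ has a ribbon disk, and attaching $\CC$ to it gives a ribbon disk $\D_1$ for $K$. The surjection $\A(K)\to\A(\D_1)$ factors through $\A(\CC)$. By Proposition~\ref{prop:force}, applied to the disk for $L_{m,s}$, the module $\AQ(\D_1)$ is a quotient of $E\otimes\Q$. Applying Lemma~\ref{lem:half} to the ribbon disks $\D$ and $\D_1$, we get
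\begin{equation}\label{eq:rank}
\dim\AQ(\D)=\tfrac12\dim\AQ(K)=\dim\AQ(\D_1)\leq3s.
\end{equation}

Next, glue $\D$ to $\CC$ along $K$. The result $\D'$ is a slice disk for $L_{m,s}$, which may have local maxima, and $X_{\D'}=X_\CC\cup_{X_K}X_\D$. The group $\pi_1(X_K)$ surjects onto both $\pi_1(X_\CC)$ and $\pi_1(X_\D)$. By van Kampen's theorem, each of these two groups surjects onto $\pi_1(X_{\D'})$. Let $M$ be the image of $\A(\D')$ in $\AQ(\D')$. Then both $\A(\D)$ and $\A(\CC)$ surject onto $M$. By Proposition~\ref{prop:force}, applied to $\D'$, the second surjection descends to a surjection
\[f\colon E\longrightarrow M.\]

We claim that $f$ is injective. Since $E$ is torsion-free, it is enough to check this over $\Q$. Let $W\subset E\otimes\Q$ be the submodule generated by $a_1,\dots,a_s$. Proposition~\ref{prop:force} says that $f$ is injective on $W$. Any element of $E\otimes\Q$ can be written as $e=w+\sum_jc_jx_j$ with $w\in W$ and $c_j\in\Q$. Suppose that $f(e)=0$. The element
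\[(2-t)e=(2-t)w+(1-t)(1-t^m)\sum_jc_ja_j\]
lies in $W$ and is killed by $f$, so it is zero. The classes $a_j$ form a basis of $W/(t-2)W\cong\Q^s$, and reducing to this quotient gives $(2^m-1)c_j=0$ for every $j$. Thus $e=w\in W$, and so $e=0$. This proves the claim.

We now have a surjection $\A(\D)\to M\cong E$. By~\eqref{eq:rank}, its kernel is a torsion group, and by Lemma~\ref{lem:torsionfree} the kernel is zero. Hence $\A(\D)\cong E_m^{\oplus s}$. Finally, if $\D$ has $r$ ribbon intersections, then~\eqref{eq:quot} and Theorem~\ref{thm:module} give
\[ r\geq s+s\log_2(2^m-1)\geq s+s(m-1)=ms.\qedhere\]
\end{proof}

\begin{remark}
The order of $E_m$ is $(2-t)\delta$, so by~\cite[Lemma 3.1]{FMZ} the Alexander polynomial of $K$ is $\delta^{3s}$ up to units. This is also the Alexander polynomial of a sum of $3s$ copies of $6_1$, a knot with ribbon number at most $6s$. No bound that depends only on the Alexander polynomial can detect the parameter $m$.
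\end{remark}

\section{Hyperbolic examples}\label{sec:hyp}

The knots $K_{n,n}$ already satisfy the inequalities in Theorem~\ref{thm:main}. To make them hyperbolic, we modify each of the five tangles in Lemma~\ref{lem:stack}.

Following Myers, call a compact connected orientable $3$-manifold \emph{excellent} if it is Haken, boundary-irreducible, not a ball, and contains no essential annulus or torus. We use three facts.

\begin{enumerate}
\item[(a)] Let $X$ be a compact connected orientable $3$-manifold with no spherical boundary component. Every properly embedded arc in $X$ is homotopic, relative to its endpoints, to an arc with excellent exterior~\cite[Theorem 1.1]{Mye}.

\item[(b)] Let $X'$ be obtained by cutting a compact connected orientable $3$-manifold $X$ along a properly embedded two-sided surface, each component of which has negative Euler characteristic. Suppose that every component of $X'$ is excellent. Suppose also that the two copies of the surface, and the closure of their complement in $\partial X'$, are incompressible in $X'$. Then $X$ is excellent~\cite[Lemma 2.1]{Mye}.

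\item[(c)] A knot with excellent exterior is hyperbolic. If an excellent manifold has a torus boundary component and a boundary component of higher genus, then all but finitely many Dehn fillings on the torus are excellent. These follow from Thurston's hyperbolization and Dehn filling theorems~\cite{Thu}, the latter applied to the double along the higher genus boundary.
\end{enumerate}

In (b), the incompressibility hypothesis holds as soon as the boundary curves of the cutting surface are essential in $\partial X'$, because $\partial X'$ is incompressible.

\begin{lemma}\label{lem:exc}
Let $T\subset Y$ be one of the tangles in Lemma~\ref{lem:stack}. Let $O\subset Y$ be a small split unknot, joined to $T$ by a short straight arc $\gamma_0$. There is a band from $T$ to $O$, with core homotopic to $\gamma_0$ in the exterior of $T\cup O$, such that the resulting tangle $T'$ has excellent exterior.
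\end{lemma}

\begin{proof}
Let $X$ be the exterior of $T\cup O$ in $Y$. The tangle $T$ is part of a knot in $S^3$, so linking numbers show that every meridian of $T$ or $O$ is nontrivial in $H_1(X)$. Each component of $\partial X$ contains such a meridian, so none is a sphere. By (a), $\gamma_0$ is homotopic to an arc $\gamma$ whose exterior $X'$ in $X$ is excellent.

Attach any band along $\gamma$ to obtain a tangle $T''$. Let $\beta$ be a small circle around the band. It bounds a disk that meets $T''$ twice, giving a pair of pants $P$ in the exterior of $T''\cup\beta$. Cutting this exterior along $P$ yields the exterior of the graph $T\cup O\cup\gamma$, which is $X'$.

The boundary curves of the two copies of $P$ are meridians of $T$, $O$, and $\gamma$. Meridians of $T$ and $O$ are essential in $\partial X'$. A meridian of $\gamma$ has one of these on each side, so it is essential too. By (b), the exterior of $T''\cup\beta$ is excellent. By (c), its $1/\ell$-filling along $\beta$ is excellent for all large $\ell$. This filling is the exterior of the tangle $T'$ obtained by adding $\ell$ full twists, of the appropriate sign, to the band.
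\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each of the five tangles $T$, fix a tangle $T'$ as in Lemma~\ref{lem:exc}, together with a diagram of it. Choose the diagrams to agree along the spheres where they will be stacked. Let $K'_{m,s}$ be obtained from $K_{m,s}$ by replacing every $T$ in the stack of Lemma~\ref{lem:stack} by the corresponding $T'$. If each of the five diagrams has at most $C_0$ crossings, then
\[c(K'_{m,s})\leq C_0(m+s+1).\]

The exterior of $K'_{m,s}$ is a union of excellent manifolds, glued along spheres with at least four punctures. The boundary curves of these punctured spheres are meridians, so they are essential. By (b) and (c), $K'_{m,s}$ is hyperbolic.

By construction, $K'_{m,s}$ is a fusion of $K_{m,s}$, so it is ribbon. Let $\CC'$ be the corresponding concordance. Each new band is homotopic to a trivial band, so its relation in~\eqref{eq:fusion} sets the new generator equal to a meridian of $K_{m,s}$. Thus $\pi_1(X_{K_{m,s}})\to\pi_1(X_{\CC'})$ is an isomorphism. By van Kampen's theorem, the ribbon concordance $\CC\cup\CC'$ from $L_{m,s}$ to $K'_{m,s}$ has the same group as the concordance $\CC$ of Lemma~\ref{lem:conc}, compatibly with the inclusion of $X_{L_{m,s}}$. Proposition~\ref{prop:lower} now gives $r(K'_{m,s})\geq ms$.

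The theorem follows with $K_n=K'_{n,n}$ and $C=3C_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Lemma~\ref{lem:upper} and Theorem~\ref{thm:main},
\[ r(K_n\#\overline{K_n})\leq c(K_n)\leq Cn\leq C\sqrt{r(K_n)}.\]
The knot $\overline{K_n}$ is also hyperbolic and ribbon, and $r(\overline{K_n})=r(K_n)\geq n^2$. The ribbon number of the sum is therefore at most $C/n$ times that of either summand, and this ratio tends to zero.
\end{proof}

\section{Questions}\label{sec:q}

Our construction multiplies two quantities, each of which is at most linear in the crossing number. We do not know how to go beyond quadratic growth, and we know of no general upper bound.

\begin{question}
Is the ribbon number of a ribbon knot bounded by a polynomial in its crossing number? Is it bounded by a computable function of the crossing number?
\end{question}

Corollary~\ref{cor:main} leaves room for a weak substitute for additivity.

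\begin{question}
Is there a function $g$ such that $r(K)\leq g(r(K\#K'))$ for all ribbon knots $K$ and $K'$?
\end{question}

Any such function must grow at least quadratically along a subsequence.

Finally, we have not estimated the constant $C$, and our counterexamples are far outside the knot tables. By Lemma~\ref{lem:upper}, any ribbon knot with $2r(K)>c(K)$ gives a counterexample to Conjecture~\ref{conj:add}.

\begin{question}
What is the smallest crossing number of a ribbon knot with $2r(K)>c(K)$? Can such a knot be alternating or fibered?
\end{question}

\end{document}
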